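\documentclass{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Refined Lower Bounds for Adversarial Bandits\\ without Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gerchinovitz and Lattimore that every bandit algorithm can be made to suffer regret of order $\sqrt{KT\log(1/\delta)}$ with probability $\delta/2$, even when the losses have a small range and one arm is best in every round. The proof uses Jensen's inequality once and Chebyshev's inequality once. Information theory is replaced by the identity $(1+\epsilon)(1-\epsilon)=1-\epsilon^2$, applied to the likelihood ratios of two opposite perturbations. The same lemma gives the other three lower bounds of their paper and both impossibility results. In each case the hypotheses are weaker and the constants are at least as good.
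\end{abstract}

\section{Introduction}

In the adversarial bandit problem with $K\geq 2$ arms, a learner selects an arm $I_t$ in each of $T$ rounds, possibly at random, and is shown only the entry $\ell_{I_t,t}$ of a loss vector $\ell_t\in[0,1]^K$. Its performance is measured by the regret
\[
R_T(\ell_{1:T})=\sum_{t=1}^T\ell_{I_t,t}-\min_{1\leq i\leq K}\sum_{t=1}^T\ell_{i,t}\,.
\]
We only use loss sequences that are fixed before play begins. For these the minimax expected regret has order $\sqrt{KT}$ \citep{ACFS02,AB10}. \citet{GL16} proved four finer lower bounds, the main one being the high-probability bound in their Theorem~1. Our purpose is to simplify its proof. The other three follow from the same tool, and Theorems~\ref{thm:hp}--\ref{thm:second} below imply the theorems with the same numbers in their paper.

\paragraph{High-probability bounds}
An algorithm tuned for a confidence level $\delta$ can keep its regret below $O(\sqrt{KT\log(1/\delta)})$ with probability $1-\delta$ \citep{AB10}. Theorem~\ref{thm:hp} is the matching lower bound. Theorem~\ref{thm:uniform} says that if the expected regret is always $O(\sqrt{KT})$, then the logarithm must move outside the square root.

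The original proof, which is also presented by \citet[Chapter~17]{LS20}, uses clipped Gaussian losses. It combines the chain rule for relative entropy, the data-processing inequality, the formula for the divergence between Gaussians, the Bretagnolle--Huber inequality, a Gaussian tail estimate and Hoeffding's inequality. \citet[Section~3.2]{BCC26} recently avoided clipping by perturbing shared uniform noise with a function that vanishes at the endpoints. Their construction is designed around a bound on relative entropy. For small $\delta$ and large $T$ they also obtain an extra $\log K$ term against adaptive adversaries, which we do not consider.

We use none of the six tools just listed, for two reasons. First, our likelihood ratios are products of factors $1\pm\epsilon$, and reversing the sign of $\epsilon$ exchanges these factors. This gives a change of measure with a one-line calculation (Lemma~\ref{lem:mirror}). Second, we estimate the probability of large regret \emph{before} changing measure, in an environment where all arms are identical. There a constant probability is enough, however small $\delta$ is.

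\paragraph{First-order and second-order bounds}
Other algorithms have expected regret controlled by the loss of the best arm \citep{Neu15} or by the quadratic variation \citep{HK11,BCL18}. These quantities are
\[
L_T^*=\min_{1\leq i\leq K}\sum_{t=1}^T\ell_{i,t}
\qquad\text{and}\qquad
Q_T=\sum_{t=1}^T\|\ell_t-\mu_T\|_2^2\,,\quad\text{where }\mu_T=\frac1T\sum_{t=1}^T\ell_t\,.
\]
We obtain the corresponding lower bounds by padding a short hard sequence with constant losses, so that no concentration argument is needed. Padding is a standard device, used for path-length bounds by \citet{BLLW19} and \citet{Zha26}.

\paragraph{Origin of the ideas}
Giving all arms the same noise is the idea of \citet{GL16}, as is the use of two different gaps in Theorem~\ref{thm:uniform}. Our losses are a piecewise linear variant of those of \citet{BCC26}; see also the two-armed construction of \citet{BCMS26}. Comparing a randomly placed good arm with a neutral environment goes back to \citet{ACFS02}, and evaluating a quantile under a reference law is the principle behind the interactive Fano method of \citet{CFH24}. \citet{MT04} pair the factors $1+\epsilon$ and $1-\epsilon$ within a single likelihood ratio and control the unpaired ones by a maximal inequality. Lemma~\ref{lem:mirror} pairs them across two likelihood ratios, which leaves none unpaired. It is a relative of the classical second-moment bound $P(A)^2\leq Q(A)\,\E_P[dP/dQ]$, and it takes the place of entropy inequalities such as that of \citet{GMS19}. No result from these papers is assumed below.

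\paragraph{Notation and key tool}
For $b\in(-1,1)$ let
\[
F_b(x)=x+b\min\{x,1-x\}\,,\qquad x\in[0,1]\,.
\]
This is the distribution function of the density $f_b$ that equals $1+b$ on $[0,1/2]$ and $1-b$ on $(1/2,1]$. Let $U_1,\ldots,U_T$ be independent and uniform on $[0,1]$. An arm with \emph{bias} $b$ has the \emph{signal} $F_b^{-1}(U_t)$ in round $t$. The signal has density $f_b$, and for an unbiased arm it is just $U_t$. In Theorem~\ref{thm:hp} the loss of an arm is its signal. In the other theorems we use \emph{rounded} losses, equal to $1$ if the signal exceeds $1/2$ and to $0$ otherwise.

Fix an algorithm, let $\omega$ be its internal randomness, and fix a bias for each arm. Let $J$ be a random arm chosen among those with bias zero, with $\omega$, $J$ and $U_{1:T}$ independent. We write $\P_\epsilon$ and $\E_\epsilon$ for probability and expectation when the bias of arm $J$ is changed to $\epsilon$. Note that under $\P_0$ the play is independent of $J$. Let $X_t$ be the signal of the arm $I_t$. The \emph{transcript} $(\omega,J,X_1,\ldots,X_T)$ determines the actions, and hence also the number $N$ of rounds in which $I_t=J$.

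\begin{lemma}\label{lem:mirror}
Let $\epsilon\in(0,1)$, and let $A$ be a measurable set of transcripts with $\P_0(A)>0$. Then
\[
\P_\epsilon(A)\geq\P_0(A)^2\,(1-\epsilon^2)^{\E_0[N\mid A]}\,.
\]
\end{lemma}

\begin{proof}
Given $(\omega,J,X_1,\ldots,X_{t-1})$, the arm $I_t$ is fixed and $X_t$ has density $f_b$, where $b$ is the bias of that arm. The likelihood ratio of the transcript under $\P_{\pm\epsilon}$ relative to $\P_0$ is therefore $Z_\pm=\prod_{t:I_t=J}f_{\pm\epsilon}(X_t)$. Since $f_\epsilon f_{-\epsilon}=1-\epsilon^2$ everywhere, $Z_+Z_-=(1-\epsilon^2)^N$. By Jensen's inequality,
\[
\frac{\P_\epsilon(A)}{\P_0(A)}\cdot\frac{\P_{-\epsilon}(A)}{\P_0(A)}
=\E_0[Z_+\mid A]\,\E_0[Z_-\mid A]
\geq e^{\E_0[\log Z_++\log Z_-\mid A]}
=(1-\epsilon^2)^{\E_0[N\mid A]}\,.
\]
It remains to use $\P_{-\epsilon}(A)\leq1$.
\end{proof}

The losses are functions of $(J,U_{1:T})$, which is independent of $\omega$. By Fubini's theorem, a lower bound on a tail probability or on the expectation of the regret under $\P_\epsilon$ therefore holds for at least one realisation of the losses. In the theorems, $\P$ and $\E$ refer to $\omega$ alone.

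\section{High-Probability Lower Bounds}

Throughout this section $\delta\in(0,1/4)$ and $\lambda=\log(1/(4\delta))$.

\begin{theorem}\label{thm:hp}
Let $T\geq\max\{12,(K-1)\lambda\}$. For every algorithm there is a sequence $\ell_{1:T}\in[0,1]^{KT}$ such that
\[
\P\left(R_T(\ell_{1:T})\geq\frac1{24}\sqrt{(K-1)T\lambda}\right)\geq\frac\delta2\,.
\]
In this sequence a single arm has the smallest loss in every round, and any two losses of the same round differ by at most $\frac14\sqrt{(K-1)\lambda/T}$.
\end{theorem}

The original statement assumes $T\geq32(K-1)\log(2/\delta)$, which implies our hypothesis. Its constants are $1/27$ in place of $1/24$ and $1/(4\sqrt{\log2})$ in place of $1/4$.

\begin{theorem}\label{thm:uniform}
Let $C>0$, and consider an algorithm whose expected regret is at most $C\sqrt{(K-1)T}$ on every sequence in $[0,1]^{KT}$. If $\lambda\sqrt{(K-1)/T}\leq C$, then there is a sequence $\ell_{1:T}\in\{0,1\}^{KT}$ such that
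\[
\P\left(R_T(\ell_{1:T})\geq\frac{\lambda\sqrt{(K-1)T}}{203\,C}\right)\geq\frac\delta2\,.
\]
\end{theorem}

Here the original statement has the additional hypothesis $T\geq32\log(2/\delta)$. Both proofs end with the inequality $1-x\geq e^{-x/(1-x)}$, valid for $0\leq x<1$.

\begin{proof}[Proof of Theorem~\ref{thm:hp}]
Let all arms be unbiased, let $J$ be uniform on $\{1,\ldots,K\}$, and put
\[
\epsilon=\frac12\sqrt{\frac{(K-1)\lambda}{T}}\leq\frac12\,,\qquad
r=\frac{\epsilon T}{12}=\frac1{24}\sqrt{(K-1)T\lambda}\,.
\]
Under $\P_\epsilon$, arm $J$ has loss $U_t-g(U_t)$ and every other arm has loss $U_t$, where $g(u)=u-F_\epsilon^{-1}(u)$. The graph of $g$ is a tent: it rises linearly from $g(0)=0$ to $g((1+\epsilon)/2)=\epsilon/2$ and falls linearly to $g(1)=0$. Hence every realisation of the losses has the two structural properties claimed, and under $\P_\epsilon$ the regret equals
\[
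G=\sum_{t:I_t\neq J}g(X_t)\,.
\]
This is a function of the transcript, so we may apply Lemma~\ref{lem:mirror} to $A=\{G\geq r\}$.

Under $\P_0$ we have $X_t=U_t$, so the variables $g(X_t)$ are independent and uniform on $[0,\epsilon/2]$. Their sum $S$ has mean $3r$ and variance $T\epsilon^2/48=3r^2/T$. Chebyshev's inequality gives $\P_0(S\geq2r)\geq1-3/T\geq3/4$. Divide $S$ among the arms by assigning $g(X_t)$ to $I_t$. At most one arm receives more than $S/2$, and $G\geq S/2$ unless $J$ is that arm. Since $J$ is independent of the play,
\[
\P_0(A)\geq\frac34\cdot\frac{K-1}{K}\geq\frac38
\qquad\text{and}\qquad
\E_0[N\mid A]\leq\frac{\E_0[N]}{\P_0(A)}=\frac{T/K}{\P_0(A)}\leq\frac{4T}{3(K-1)}\,.
\]
Lemma~\ref{lem:mirror} now yields
\[
\P_\epsilon(R_T\geq r)
\geq\frac9{64}\exp\left(-\frac{\epsilon^2}{1-\epsilon^2}\cdot\frac{4T}{3(K-1)}\right)
\geq\frac9{64}\,e^{-4\lambda/9}
\geq\frac9{64}\cdot4\delta>\frac\delta2\,.\qedhere
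\]
\end{proof}

\begin{remark}
Under $\P_0$ the regret is zero and $G$ is not. The variable $G$ is the regret that the same transcript would represent if arm $J$ were the good arm. Putting it directly into the event $A$ removes the need to convert a statement about numbers of pulls into one about regret after the change of measure. That conversion must succeed with probability $1-O(\delta)$, which is why the original proof needs exponential concentration.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $B=C\sqrt{(K-1)T}$ and $r=\lambda\sqrt{(K-1)T}/(203C)$, so that $r\leq T/203$. Suppose first that $r\leq1$. In round one, give loss $0$ to an arm that is chosen with probability at most $1/2$ and loss $1$ to the others. Let all later losses be $0$. The regret is then $1$ with probability at least $1/2$.

Now let $r>1$, and put $\Delta=6r/T$ and $\epsilon=4\Delta<1/8$. Give arm $1$ the bias $2\Delta$, leave the other arms unbiased, let $J$ be uniform on $\{2,\ldots,K\}$, and use rounded losses. An arm with bias $b$ then has loss $1$ exactly when $U_t>(1+b)/2$. Define
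\begin{align*}
V&=\#\{t: I_t\neq1,\ 1/2<U_t\leq1/2+\Delta\}\,,\\
W&=\#\{t: I_t=1,\ 1/2+\Delta<U_t\leq1/2+2\Delta\}\,.
\end{align*}
Under $\P_0$ arm $1$ is always best and $R_T=V$. Under $\P_\epsilon$ arm $J$ is always best and $R_T\geq W$. Moreover $W$ is a function of the transcript, because $U_t=F_{2\Delta}(X_t)$ whenever $I_t=1$.

Given the past, each round adds one to $V+W$ with probability $\Delta$. So $V+W$ is binomial with mean $6r$ and variance at most $6r$, and Chebyshev's inequality gives
\[
\P_0(V\geq r)+\P_0(W\geq r)\geq\P_0(V+W\geq2r)\geq1-\frac{6r}{(4r)^2}\geq\frac58\,.
\]
If $\P_0(V\geq r)\geq1/8$ we are done, since $1/8>\delta/2$. Otherwise $A=\{W\geq r\}$ satisfies $\P_0(A)\geq1/2$. The assumption on the algorithm gives
\[
B\geq\E_0[V]=\Delta\sum_{t=1}^T\P_0(I_t\neq1)=\Delta(K-1)\,\E_0[N]\,,
\]
so $\E_0[N\mid A]\leq2B/(\Delta(K-1))$. As $\Delta B/(K-1)=6\lambda/203$, Lemma~\ref{lem:mirror} yields
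\[
\P_\epsilon(R_T\geq r)
\geq\frac14\exp\left(-\frac{16\Delta^2}{1-\epsilon^2}\cdot\frac{2B}{\Delta(K-1)}\right)
\geq\frac14\exp\left(-\frac{64}{63}\cdot\frac{192}{203}\,\lambda\right)
\geq\frac{e^{-\lambda}}4=\delta\,.\qedhere
\]
\end{proof}

\section{First-Order Lower Bound}

\begin{theorem}\label{thm:first}
Let $\alpha\leq1$ and $\alpha T\geq\max\{6,K/2\}$. For every algorithm there is a sequence $\ell_{1:T}\in[0,1]^{KT}$ with $L_T^*\leq\alpha T$ and $\E[R_T(\ell_{1:T})]\geq\sqrt{\alpha TK}/27$.
\end{theorem}

The original statement has the same constant and requires $\alpha\leq1/2$ and $\alpha T\geq\max\{\frac{64}9\log(32T),K/2\}$. We first derive a version of the classical minimax bound of \citet{ACFS02} from Lemma~\ref{lem:mirror}.

\begin{lemma}\label{lem:minimax}
Let $m\geq\max\{6,K/2\}$ be a real number and let $n=\lfloor m\rfloor$. For every algorithm there is a sequence $\ell_{1:n}\in\{0,1\}^{Kn}$ with $\E[R_n(\ell_{1:n})]\geq\sqrt{mK}/27$.
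\end{lemma}

\begin{proof}
Use horizon $n$, unbiased arms, rounded losses and $J$ uniform on $\{1,\ldots,K\}$. Put $\epsilon^2=K/(4m)\leq1/2$. Append to $\omega$ an independent uniform round $\tau\in\{1,\ldots,n\}$, which the algorithm ignores, and let $A=\{I_\tau\neq J\}$. Under $\P_\epsilon$ the regret counts the rounds with $I_t\neq J$ and $1/2<U_t\leq(1+\epsilon)/2$, so $\E_\epsilon[R_n]=(\epsilon n/2)\,\P_\epsilon(A)$. We have $\P_0(A)=1-1/K\geq1/2$ and, because $\E_0[N^2]\geq\E_0[N]^2$,
\[
\E_0[N\mid A]=\frac{\E_0[N(n-N)]}{\E_0[n-N]}\leq\E_0[N]\leq\frac mK\,.
\]
By convexity $4^{-x}\leq1-x$ on $[0,1/2]$, so Lemma~\ref{lem:mirror} gives $\P_\epsilon(A)\geq\frac14\cdot4^{-1/4}=1/(4\sqrt2)$. Finally $n\geq6m/7$, whence $\E_\epsilon[R_n]\geq3\sqrt{mK}/(56\sqrt2)\geq\sqrt{mK}/27$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Apply Lemma~\ref{lem:minimax} with $m=\alpha T$ to the first $n$ rounds of the algorithm, and let all later losses be $0$. The later rounds do not change the regret, and $L_T^*\leq n\leq\alpha T$.
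\end{proof}

\section{Second-Order Lower Bounds}

\paragraph{Quadratic variation}
The original version of the next theorem has $25$ in place of $14$. It requires $\alpha T$ to be at least $8K$ and at least a constant multiple of $\log T$.

\begin{theorem}\label{thm:second}
Let $\alpha\leq1/4$ and $4\alpha T\geq\max\{6,K/2\}$. For every algorithm there is a sequence $\ell_{1:T}\in[0,1]^{KT}$ with $Q_T\leq\alpha TK$ and $\E[R_T(\ell_{1:T})]\geq\sqrt{\alpha TK}/14$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:minimax} with $m=4\alpha T$ to the first $n$ rounds, and let all later losses be $1/2$. The expected regret is at least $2\sqrt{\alpha TK}/27$. Since the mean minimises the sum of squared deviations, $Q_T\leq\sum_{t,i}(\ell_{i,t}-1/2)^2=nK/4\leq\alpha TK$.
\end{proof}

\paragraph{Impossibility results}
As \citet{GL16} observed, Theorem~\ref{thm:hp} shows that a bandit algorithm can exploit neither a small range of losses nor an arm that is always best. The following statement contains their Corollaries~4 and~5, which assume $T\geq32(K-1)\log14$ and have the constants $0.22$ and $504$.

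\begin{corollary}
Let $T\geq\max\{12,K-1\}$. For every algorithm there is a sequence $\ell_{1:T}\in[0,1]^{KT}$ in which one arm is best in every round, the losses of each round differ by at most $0.21\sqrt{(K-1)/T}$, and $\E[R_T(\ell_{1:T})]\geq\sqrt{(K-1)T}/462$.
\end{corollary}

\begin{proof}
Take $\delta=1/8$ in Theorem~\ref{thm:hp}, so that $\lambda=\log2$ and $\sqrt\lambda/4\leq0.21$. The regret on the resulting sequence is nonnegative. Its expectation is therefore at least $\frac1{16}\cdot\frac1{24}\sqrt{(K-1)T\log2}\geq\sqrt{(K-1)T}/462$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Audibert and Bubeck(2010)]{AB10}
J.-Y. Audibert and S.~Bubeck.
Regret bounds and minimax policies under partial monitoring.
\emph{Journal of Machine Learning Research}, 11:2785--2836, 2010.

\bibitem[Auer et~al.(2002)]{ACFS02}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire.
The nonstochastic multiarmed bandit problem.
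\emph{SIAM Journal on Computing}, 32(1):48--77, 2002.

\bibitem[Bacchiocchi et~al.(2026a)]{BCMS26}
F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, and F.~E. Stradi.
Multi-armed bandits with best-action queries.
arXiv:2605.08287, 2026a.

\bibitem[Bacchiocchi et~al.(2026b)]{BCC26}
F.~Bacchiocchi, T.~Cesari, and R.~Colomboni.
An efficient minimax-optimal algorithm for adversarial $m$-set bandits.
arXiv:2608.12231, 2026b.

\bibitem[Bubeck et~al.(2018)]{BCL18}
S.~Bubeck, M.~B. Cohen, and Y.~Li.
Sparsity, variance and curvature in multi-armed bandits.
In \emph{Algorithmic Learning Theory}, 2018.

\bibitem[Bubeck et~al.(2019)]{BLLW19}
S.~Bubeck, Y.~Li, H.~Luo, and C.-Y. Wei.
Improved path-length regret bounds for bandits.
In \emph{Conference on Learning Theory}, 2019.

\bibitem[Chen et~al.(2024)]{CFH24}
F.~Chen, D.~J. Foster, Y.~Han, J.~Qian, A.~Rakhlin, and Y.~Xu.
Assouad, Fano, and Le Cam with interaction: A unifying lower bound framework and characterization for bandit learnability.
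arXiv:2410.05117, 2024.

\bibitem[Garivier et~al.(2019)]{GMS19}
A.~Garivier, P.~M\'enard, and G.~Stoltz.
Explore first, exploit next: The true shape of regret in bandit problems.
\emph{Mathematics of Operations Research}, 44(2):377--399, 2019.

\bibitem[Gerchinovitz and Lattimore(2016)]{GL16}
S.~Gerchinovitz and T.~Lattimore.
Refined lower bounds for adversarial bandits.
In \emph{Advances in Neural Information Processing Systems 29}, pages 1198--1206, 2016. arXiv:1605.07416.

\bibitem[Hazan and Kale(2011)]{HK11}
E.~Hazan and S.~Kale.
Better algorithms for benign bandits.
\emph{Journal of Machine Learning Research}, 12:1287--1311, 2011.

\bibitem[Lattimore and Szepesv\'ari(2020)]{LS20}
T.~Lattimore and C.~Szepesv\'ari.
\emph{Bandit Algorithms}.
Cambridge University Press, 2020.

\bibitem[Mannor and Tsitsiklis(2004)]{MT04}
S.~Mannor and J.~N. Tsitsiklis.
The sample complexity of exploration in the multi-armed bandit problem.
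\emph{Journal of Machine Learning Research}, 5:623--648, 2004.

\bibitem[Neu(2015)]{Neu15}
G.~Neu.
First-order regret bounds for combinatorial semi-bandits.
In \emph{Conference on Learning Theory}, 2015.

\bibitem[Zhang(2026)]{Zha26}
M.~Zhang.
Toward optimal second-order path-length guarantee for adversarial multi-armed bandits.
arXiv:2608.15996, 2026.

\end{thebibliography}

\end{document}
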